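\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,indentfirst}

\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\numberwithin{equation}{section}
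\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\par\textit{#1. }}{\hfill$\Box$\medskip}

\begin{document}

\title{On the steady compressible Navier--Stokes equations in critically perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Mathematics Subject Classification (2020).} 35B27, 35Q30, 76M50, 76N10}
\footnotetext{\textbf{Keywords.} Steady compressible Navier--Stokes equations, homogenization, Brinkman's law, effective viscous flux, large data}}

\begin{abstract}
We consider steady flows of a viscous barotropic gas through many small holes of the critical size, for which an incompressible fluid obeys Brinkman's law. The Mach number is fixed and the data may be large. In two dimensions we identify the homogenized system for every adiabatic exponent $\gamma>1$. It contains a linear friction term whose coefficient is $4\pi\mu(\lambda+2\mu)/(\lambda+3\mu)$, instead of the incompressible value $4\pi\mu$. The reason is that the density near the holes acts as if it were bounded, so the local flow is governed by the Lam\'e system. In three dimensions, for $\gamma>3$, we show that the limit friction is strictly weaker than Stokes' law predicts.
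\end{abstract}

\section{Introduction}

The steady motion of a viscous barotropic gas in a perforated domain $\Omega_\ep\subset\R^N$, $N=2,3$, is described by the system
\begin{gather}
\div(\rho\bv)=0,\label{1.1}\\
\div(\rho\bv\otimes\bv)-\div\bS(\bv)+\nabla p(\rho)=\rho\bff+\bg.\label{1.2}
\end{gather}
Here $\rho\ge0$ is the density, $\bv$ is the velocity, $\bff$ and $\bg$ are given forces, and $\bS(\bv)=2\mu\bD(\bv)+\lambda(\div\bv)\bI$ is the viscous stress, with $\bD(\bv)$ the symmetric part of $\nabla\bv$. The pressure law and the constant viscosities satisfy
\begin{equation}\label{1.3}
p(\rho)=\rho^\gamma,\qquad \mu>0,\qquad N\lambda+2\mu\ge0.
\end{equation}
The gas adheres to the boundary and its total mass is given:
\begin{equation}\label{1.4}
\bv=\boldsymbol0\ \mbox{ at }\partial\Omega_\ep,\qquad \int_{\Omega_\ep}\rho\,dx=M>0.
\end{equation}

The domain is built as follows. Let $\Omega$ be a bounded $C^2$ domain. Let $T\subset B(0,1)$ be the closure of a $C^2$ domain containing the origin, with $\R^N\setminus T$ connected. For each $\ep$ we take finitely many points $x_i=x_i^\ep$ such that the balls $B_i=B(x_i,\ep/2)$ are disjoint and contained in $\Omega$, and we put
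$$
T_i=x_i+aT,\qquad \Omega_\ep=\Omega\setminus\bigcup_iT_i,\qquad a=a_\ep\in(0,1).
$$
The capacity of one hole is of the order $c_\ep$, where $c_\ep=1/|\ln a|$ if $N=2$ and $c_\ep=a$ if $N=3$. The size of the holes is assumed to be critical, that is,
\begin{equation}\label{1.5}
\frac{c_\ep}{\ep^N}\to\alpha\in(0,\infty),\qquad
m_\ep:=\sum_i\frac{c_\ep}{|B_i|}1_{B_i}\rightharpoonup^*m\quad\mbox{in }L_\infty(\Omega).
\end{equation}
For holes placed on the lattice $\ep\mathbb Z^N$ we have $m\equiv\alpha$.

Our aim is to pass to the limit $\ep\to0^+$ in (\ref{1.1})--(\ref{1.4}). For incompressible fluids this was done by Allaire \cite{Al}. The momentum equation acquires the Brinkman friction term, equal to $4\pi\mu\,m\bv$ if $N=2$ and to $m\bM\bv$ if $N=3$. Here $\bM$ is the Stokes resistance matrix of $T$, so that $\bM=6\pi\mu\bI$ for the unit ball.

For compressible fluids, Masmoudi \cite{Ma} treated holes of size comparable to $\ep$ and obtained Darcy's law. Holes much smaller than critical leave the equations unchanged. This was shown in \cite{FL,DFL,LS,LP} in three dimensions and in \cite{NP,NO} in two. In the critical case, Bella and Oschmann \cite{BO} let the Mach number tend to zero together with $\ep$ and recovered the incompressible Brinkman system; see \cite{HKS} for a similar result leading to Darcy's law. To our knowledge, the critical case at a fixed Mach number has remained open in both dimensions. One could expect the limit system
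\begin{equation}\label{1.6}
\div(\rho\bv)=0,\qquad \div(\rho\bv\otimes\bv)-\div\bS(\bv)+\nabla p(\rho)+\bB=\rho\bff+\bg\quad\mbox{in }\Omega
\end{equation}
with $\bB$ given by Allaire's formulas. We show that this is not so.

All functions on $\Omega_\ep$ are extended by zero. The main result is the following.

\begin{theorem}\label{t1}
Let $N=2$, $\gamma>1$, $\bff,\bg\in L_\infty(\Omega)$, and assume (\ref{1.5}). Let $(\rho_\ep,\bv_\ep)$ be any weak solutions to (\ref{1.1})--(\ref{1.4}). Then, for a subsequence,
$$
\rho_\ep\to\rho\ \mbox{ in }L_{2\gamma}(\Omega),\qquad \bv_\ep\rightharpoonup\bv\ \mbox{ in }H^1_0(\Omega),
$$
and $(\rho,\bv)$ is a weak solution to (\ref{1.6}) with
\begin{equation}\label{1.7}
\bB=\beta\,m\bv,\qquad \beta=4\pi\mu\,\frac{\lambda+2\mu}{\lambda+3\mu}.
\end{equation}
\end{theorem}

The coefficient $\beta$ does not depend on $\gamma$ or on the shape of the holes. It is always smaller than $4\pi\mu$ and tends to this value as $\lambda\to\infty$. For zero bulk viscosity, $\lambda=-\mu$, it is one half of the incompressible coefficient.

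In three dimensions we do not obtain a formula for $\bB$, but we can exclude Stokes' law.

\begin{theorem}\label{t2}
Let $N=3$, $\gamma>3$, $\bff,\bg\in L_\infty(\Omega)$, and assume (\ref{1.5}). Let $(\rho_\ep,\bv_\ep)$ be any weak solutions to (\ref{1.1})--(\ref{1.4}). Then, for a subsequence, $\rho_\ep\to\rho$ in $L_t(\Omega)$ for all $t<2\gamma$, $\bv_\ep\rightharpoonup\bv$ in $H^1_0(\Omega)$, and $(\rho,\bv)$ is a weak solution to (\ref{1.6}) with some $\bB\in L_2(\Omega)$. Moreover,
\begin{equation}\label{1.8}
c\int_\Omega m|\bv|^2dx\le\int_\Omega\bB\cdot\bv\,dx\le\vartheta\int_\Omega m\,\bM\bv\cdot\bv\,dx,
\end{equation}
where $c>0$ and $\vartheta<1$ depend only on $T$, $\mu$ and $\lambda$. In particular, $\bB\ne m\bM\bv$ unless $m\bv\equiv\boldsymbol0$.
\end{theorem}

Weak solutions are understood as follows.

\begin{definition}\label{d1}
Let $O=\Omega_\ep$ for the problem (\ref{1.1})--(\ref{1.4}), in which case $\bB=\boldsymbol0$, and let $O=\Omega$ for (\ref{1.6}). A pair $(\rho,\bv)\in L_{2\gamma}(O)\times H^1_0(O)$ is a weak solution if $\rho\ge0$, $\int_O\rho\,dx=M$,
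\begin{equation}\label{1.9}
\int_O\rho\bv\cdot\nabla\eta\,dx=0\qquad\forall\eta\in C^\infty(\R^N),
\end{equation}
and for all $\bphi\in C_0^\infty(O)$
\begin{equation}\label{1.10}
\int_O\Big[\big(\rho\bv\otimes\bv+p(\rho)\bI-\bS(\bv)\big):\nabla\bphi+(\rho\bff+\bg)\cdot\bphi\Big]dx=\int_O\bB\cdot\bphi\,dx.
\end{equation}
\end{definition}

For fixed $\ep$ and the above values of $\gamma$, such solutions exist for arbitrary data by the theory of P.-L. Lions; see \cite[Chapter 6]{Li} and \cite[Chapter 4]{NS}.

For the compactness of the density we follow the last step of the method of Mucha and Pokorn\'y \cite{MP}, see also \cite{MP0}. They first work as if the density were bounded. They justify this afterwards by testing the continuity equation with cut-off functions which isolate the region where the bound might fail, and by showing that this region is negligible. The limit passage then needs only the strong convergence of the effective viscous flux
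$$
G=p(\rho)-(2\mu+\lambda)\div\bv.
$$
In our problem a heuristic argument suggests the answer. At distance $r$ from a planar hole the viscous stress is of order $c_\ep/r$, which is very large where the drag is produced. A bounded pressure cannot balance it. The flow there should therefore solve the Lam\'e system $\div\bS(\bv)=\boldsymbol0$ rather than the Stokes system, and $\beta$ is exactly the resistance of the Lam\'e system.

The justification in \cite{MP} uses an $L_\infty$ bound on $G$. No such bound is available here, because $G$ is itself of order $c_\ep/r$. We use instead cut-off functions which depend on the velocity. Where the gas moves, it is carried past the hole before it can be compressed. Where it is almost at rest, the pressure does almost no work, so the dissipation and the stress are small. For the first case we use a variant of the multiplier $x/|x|$ of Morawetz \cite{Mo}; related multipliers were applied to the steady momentum equation in \cite{FGS}. The oscillating test functions go back to Cioranescu and Murat \cite{CM}, and the role of the effective viscous flux to Lions \cite{Li}.

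Section 2 contains the uniform estimates. In Section 3 we prove the compactness of $G$ and obtain (\ref{1.6}) with an unidentified $\bB$. Section 4, the core of the paper, shows that in two dimensions the pressure does not contribute to the drag. Theorems \ref{t1} and \ref{t2} are proved in Sections 5 and 6. The exact friction law in three dimensions and the evolutionary problem are left open.

We write $\|\cdot\|_t$ for the norm in $L_t(\Omega)$ and $(w)_E$ for the mean value of $w$ over $E$. We put $p_\ep=\rho_\ep^\gamma$, $r_i=|x-x_i|$ and $\bn_i=(x-x_i)/r_i$. Constants $C$ do not depend on $\ep$, which is always small, and subsequences are not relabelled. The number of holes is at most $C\ep^{-N}$.

\section{A priori estimates}

In this section and the next we assume the hypotheses of either theorem. The Sobolev inequality gives an exponent $q>2$ such that
\begin{equation}\label{2.1}
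\big\|\rho|\bv|^2\big\|_q\le C\|\rho\|_{2\gamma}\|\nabla\bv\|_2^2.
\end{equation}
Hence (\ref{1.10}) extends to all $\bphi\in H^1_0(O)$. By (\ref{1.3}), the form $\bS(\bv):\nabla\bw$ is symmetric and non-negative, $|\bS(\bv)|^2\le C\,\bS(\bv):\nabla\bv$ pointwise, and $\int_\Omega\bS(\bv):\nabla\bv\,dx\ge\mu\|\nabla\bv\|_2^2$ on $H^1_0(\Omega)$.

We begin with the consequences of the continuity equation.

\begin{lemma}\label{l1}
Let $0\le\rho\in L_{2\gamma}(\Omega)$ and $\bv\in H^1_0(\Omega)$ satisfy (\ref{1.9}), and let $p=\rho^\gamma$. Then
\begin{equation}\label{2.2}
\int_\Omega\rho\div\bv\,dx=\int_\Omega p\div\bv\,dx=\int_\Omega\rho\bv\otimes\bv:\nabla\bv\,dx=0.
\end{equation}
If $\Phi\in H^1_{loc}(\R^N)\cap L_\infty(\R^N)$ and $\bv\cdot\nabla\Phi\in L_2(\R^N)$, then
\begin{equation}\label{2.3}
\int_\Omega p\,\bv\cdot\nabla\Phi\,dx=(\gamma-1)\int_\Omega\Phi\,p\div\bv\,dx.
\end{equation}
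\end{lemma}

\begin{proof}
Since $\rho\in L_2$, the continuity equation can be renormalized in $\R^N$; see \cite{DL} or \cite[Section 3.1]{NS}. Approximating $\rho\ln\rho$ and $\rho^\gamma$ by truncations we obtain, in distributions,
$$
\div(\rho\ln\rho\,\bv)+\rho\div\bv=0,\qquad \div(p\bv)+(\gamma-1)p\div\bv=0.
$$
This gives the first two identities in (\ref{2.2}), and (\ref{2.3}) for smooth $\Phi$.

For general $\Phi$, let the subscript $\sigma$ denote mollification at scale $\sigma$. The commutator $\bv\cdot\nabla\Phi_\sigma-(\bv\cdot\nabla\Phi)_\sigma$ is bounded in $L_2$ by $C\|\Phi\|_{L_\infty}\|\nabla\bv\|_2$, see \cite[Lemma II.1]{DL}. It tends to zero in $L_2$ if $\bv$ is smooth, and therefore for every $\bv\in H^1_0(\Omega)$. Thus $\bv\cdot\nabla\Phi_\sigma\to\bv\cdot\nabla\Phi$ in $L_2$. As $p\in L_2$, (\ref{2.3}) follows.

Finally, $\rho\bv\in L_s$ and $|\bv|^2\in W^1_{s'}$, where $s=3$ if $N=3$ and $s\in(2,2\gamma)$ if $N=2$. Taking $\eta=|\bv|^2/2$ in (\ref{1.9}) gives the last identity in (\ref{2.2}).
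\end{proof}

We need two standard tools. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$
\zeta_i=\zeta\Big(\frac{\ln(r_i/2a)}{\ln(\ep/4a)}\Big)\ \mbox{ if }N=2,\qquad
\zeta_i=\zeta\Big(\frac{r_i}{2a}-1\Big)\ \mbox{ if }N=3.
$$
Then $\zeta_i=1$ on $B(x_i,2a)$, $\zeta_i=0$ outside $B_i$, and
\begin{equation}\label{2.4}
\int_{B_i}\big(|\nabla\zeta_i|^2+r_i^2|\nabla^2\zeta_i|^2\big)dx\le Cc_\ep,\qquad \int_{B_i}\zeta_i\,dx\le Cc_\ep\ep^2.
\end{equation}
Next, by the Poincar\'e inequality the means of $w$ over two consecutive dyadic annuli of radius about $r$ differ by at most $Cr^{1-N/2}$ times the $L_2$ norm of $\nabla w$ on their union. Summing from $r\sim a$ to $r\sim\ep$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{2.5}
c_\ep\big|(w)_{T_i}-(w)_{B_i}\big|^2\le C\|\nabla w\|_{L_2(B_i)}^2.
\end{equation}

The following lemma is essentially contained in \cite{Al}. We include a short proof.

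\begin{lemma}\label{l2}
For each $\phi\in L_2(\Omega_\ep)$ with zero mean there is $\bpsi\in H^1_0(\Omega_\ep)$ such that $\div\bpsi=\phi$ and $\|\nabla\bpsi\|_2\le C\|\phi\|_2$.
\end{lemma}

\begin{proof}
Take $\bw\in H^1_0(\Omega)$ with $\div\bw=\phi$ and $\|\nabla\bw\|_2\le C\|\phi\|_2$, see \cite[Section III.3]{Ga}. Let $\bw_i=(\bw)_{T_i}$. We shall subtract from $\bw$ solenoidal fields which agree with it on the holes.

Write the constant $\bw_i$ as the rotation of a linear potential vanishing at $x_i$, and let $\bz_i^1$ be the rotation of $\zeta_i$ times this potential. Then $\bz_i^1$ is solenoidal, vanishes outside $B_i$ and equals $\bw_i$ on $T_i$. By (\ref{2.4}) and (\ref{2.5}),
$$
\|\nabla\bz_i^1\|_2^2\le Cc_\ep|\bw_i|^2\le C\|\bw\|_{H^1(B_i)}^2.
$$

Let $\eta_i=\zeta(r_i/a-1)$. The divergence of $\eta_i(\bw-\bw_i)$ vanishes on $T_i$, so it has zero mean on $B(x_i,2a)\setminus T_i$. We remove it by solving the divergence equation in this set with zero boundary values; the constant in the estimate is invariant under scaling. The result is a solenoidal field $\bz_i^2\in H^1_0(B(x_i,2a))$, equal to $\bw-\bw_i$ on $T_i$, with $\|\nabla\bz_i^2\|_2\le C\|\nabla\bw\|_{L_2(B_i)}$. We set $\bpsi=\bw-\sum_i(\bz_i^1+\bz_i^2)$.
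\end{proof}

\begin{lemma}\label{l3}
We have
\begin{equation}\label{2.6}
\int_\Omega\bS(\bv_\ep):\nabla\bv_\ep\,dx=\int_\Omega(\rho_\ep\bff+\bg)\cdot\bv_\ep\,dx
\end{equation}
and
\begin{equation}\label{2.7}
\|\nabla\bv_\ep\|_2+\|p_\ep\|_2+\big\|\rho_\ep|\bv_\ep|^2\big\|_q\le C.
\end{equation}
\end{lemma}

\begin{proof}
Identity (\ref{2.6}) follows from (\ref{1.10}) with $\bphi=\bv_\ep$ and from (\ref{2.2}). Let $Y=1+\|\rho_\ep\|_{2\gamma}$. Take $t=6/5$ if $N=3$, and $t>1$ close to $1$ if $N=2$. Interpolation with the given mass yields
$$
\|\nabla\bv_\ep\|_2\le C(1+\|\rho_\ep\|_t)\le CY^\theta,\qquad \theta=\frac{1-1/t}{1-1/(2\gamma)}.
$$
In both cases $1+2\theta<\gamma$. Likewise $\|p_\ep\|_1\le CY^{\gamma'}$ for some $\gamma'<\gamma$. We test (\ref{1.10}) with the field given by Lemma \ref{l2} for $\phi=p_\ep-(p_\ep)_{\Omega_\ep}$. In view of (\ref{2.1}) this gives $Y^\gamma\le C(Y^{1+2\theta}+Y^{\gamma'})$. Hence $Y\le C$.
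\end{proof}

\section{Effective viscous flux}

By Lemma \ref{l3} and the compact Sobolev imbedding, for a subsequence,
$$
\bv_\ep\rightharpoonup\bv\mbox{ in }H^1_0(\Omega),\qquad \rho_\ep\rightharpoonup\rho\mbox{ in }L_{2\gamma}(\Omega),\qquad p_\ep\rightharpoonup\overline p\mbox{ in }L_2(\Omega),
$$
and $\rho_\ep\bv_\ep\otimes\bv_\ep\rightharpoonup\rho\bv\otimes\bv$ in $L_q(\Omega)$. The limit has mass $M$ and satisfies (\ref{1.9}). In this section we show that $\overline p=\rho^\gamma$. The force exerted by the gas on the holes is the functional
$$
\cR_\ep(\bphi)=\int_\Omega\Big[\big(\rho_\ep\bv_\ep\otimes\bv_\ep+p_\ep\bI-\bS(\bv_\ep)\big):\nabla\bphi+(\rho_\ep\bff+\bg)\cdot\bphi\Big]dx.
$$
It is bounded on $H^1_0(\Omega)$ uniformly in $\ep$, and it vanishes on $H^1_0(\Omega_\ep)$.

\begin{lemma}\label{l4}
There is $\bB\in L_2(\Omega)$ such that $\cR_\ep\to\bB$ weakly in $H^{-1}(\Omega)$ and strongly in $W^{-1}_{4/3}(\Omega)$.
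\end{lemma}

\begin{proof}
The above convergences imply that $\cR_\ep$ has a weak limit $\bB$ in $H^{-1}(\Omega)$. Let $Z_\ep=\sum_i\zeta_i$, and let $\bphi\in W^1_4(\Omega)$ vanish at $\partial\Omega$. Since $(1-Z_\ep)\bphi\in H^1_0(\Omega_\ep)$, we get from (\ref{2.4})
$$
|\cR_\ep(\bphi)|=|\cR_\ep(Z_\ep\bphi)|\le C\Big(\sum_ic_\ep\sup_{B_i}|\bphi|^2\Big)^{1/2}+C\|Z_\ep\|_4\|\nabla\bphi\|_4,
$$
and $\|Z_\ep\|_4\to0$. For a fixed $\bphi$ the right-hand side tends to a number not exceeding $C\|\bphi\|_2$, so $\bB\in L_2(\Omega)$. If $\bphi_\ep\rightharpoonup\boldsymbol0$ in $W^1_4(\Omega)$ with zero traces, then $\bphi_\ep\to\boldsymbol0$ uniformly, and thus $\cR_\ep(\bphi_\ep)\to0$. This is the strong convergence.
\end{proof}

Put $G_\ep=p_\ep-(2\mu+\lambda)\div\bv_\ep$ and $G=\overline p-(2\mu+\lambda)\div\bv$. As in \cite{MP}, the strong convergence of the density follows from that of $G_\ep$.

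\begin{lemma}\label{l5}
We have $G_\ep\to G$ in $L_t(\Omega)$ for $t<2$ and $\rho_\ep\to\rho$ in $L_t(\Omega)$ for $t<2\gamma$. The pair $(\rho,\bv)$ is a weak solution to (\ref{1.6}), and
\begin{equation}\label{3.1}
\lim_{\ep\to0}\int_\Omega\bS(\bv_\ep-\bv):\nabla(\bv_\ep-\bv)\,dx=\int_\Omega\bB\cdot\bv\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Taking gradients as test functions in the definition of $\cR_\ep$, we find that in $\Omega$
$$
\Delta G_\ep=\div\big(\rho_\ep\bff+\bg-\rho_\ep\bv_\ep\cdot\nabla\bv_\ep-\cR_\ep\big).
$$
The first three terms in the bracket are bounded in $L_r(\Omega)$ for some $r\in(1,4/3]$. Together with Lemma \ref{l4}, this shows that $\Delta G_\ep$ is precompact in $W^{-2}_r(\Omega)$. Since $G_\ep$ is bounded in $L_2(\Omega)$, interior elliptic estimates give $G_\ep\to G$ in $L_{r,loc}(\Omega)$, and hence in $L_t(\Omega)$ for all $t<2$.

We apply (\ref{2.2}) to $(\rho_\ep,\bv_\ep)$ and to $(\rho,\bv)$. As $2\gamma>2$,
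$$
\int_\Omega\rho_\ep p_\ep\,dx=\int_\Omega\rho_\ep G_\ep\,dx\to\int_\Omega\rho G\,dx=\int_\Omega\rho\,\overline p\,dx.
$$
Therefore
$$
\int_\Omega|\rho_\ep-\rho|^{\gamma+1}dx\le\int_\Omega(\rho_\ep^\gamma-\rho^\gamma)(\rho_\ep-\rho)\,dx\to0.
$$
So the density converges strongly, $\overline p=\rho^\gamma$, and (\ref{1.10}) holds in $\Omega$. Testing it with $\bv$ and using (\ref{2.6}), we obtain
\begin{equation}\label{3.2}
\int_\Omega\bS(\bv_\ep):\nabla\bv_\ep\,dx\to\int_\Omega(\rho\bff+\bg)\cdot\bv\,dx=\int_\Omega\big(\bS(\bv):\nabla\bv+\bB\cdot\bv\big)dx,
\end{equation}
which is equivalent to (\ref{3.1}).
\end{proof}

\section{Pressure near the holes}

In this section and the next $N=2$. Choose an integer $J$ such that $b=2^Ja\in(\ep/8,\ep/4]$, and put
$$
\Lambda=\ln\frac ba,\qquad D_i=\{a<r_i<b\},\qquad h=\sum_i\frac{1_{D_i}}{\Lambda r_i}.
$$
By (\ref{1.5}), $c_\ep\Lambda\to1$ and $\Lambda$ is comparable to $\ep^{-2}$. Hence
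\begin{equation}\label{4.1}
\|h\|_2\le C,\qquad \|h\|_1\le C\ep.
\end{equation}
The gradients of the test functions which identify $\bB$ will be of size $h$. If the densities were uniformly bounded, the pressure term $\int_\Omega p_\ep h\,dx$ would disappear by (\ref{4.1}). From (\ref{2.7}) we know only that it is bounded. The next theorem replaces the missing bound on the density.

\begin{theorem}\label{t3}
Under the assumptions of Theorem \ref{t1},
\begin{equation}\label{4.2}
\lim_{\ep\to0}\ \frac1\Lambda\sum_i\Big|\int_{D_i}p_\ep\frac{\bn_i}{r_i}\,dx\Big|=0.
\end{equation}
\end{theorem}

Until the end of this section we drop the index $\ep$ of the solution. We divide each $D_i$ into the annuli $A=\{2^ja<r_i<2^{j+1}a\}$, $0\le j<J$. The total number of these annuli is at most $C\ep^{-2}\Lambda\le C\Lambda^2$. On each of them $h^2\le C/(\Lambda^2|A|)$. Let
$$
\delta=\ep^{1/8}.
$$
We call $A$ \emph{fast} if $|(\bv)_A|\ge\delta$, and \emph{slow} otherwise. The Poincar\'e and Chebyshev inequalities give, for every $\sigma>0$,
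\begin{equation}\label{4.3}
\big|\{x\in A:\ |\bv-(\bv)_A|\ge\sigma\}\big|\le C\sigma^{-2}|A|\,\|\nabla\bv\|_{L_2(A)}^2.
\end{equation}

\begin{lemma}\label{l6}
We have $\displaystyle\sum_{A\ \mathrm{fast}}\int_Ap\,h\,dx\le C\ep^{1/16}$.
\end{lemma}

\begin{proof}
Let $\langle\bv\rangle=(1+|\bv|^2)^{1/2}$. On $B_i$ let $\btau$ be the vector $\bn_i$ rotated by $\pi/2$. Take $\xi_i\in C_0^\infty(B_i)$ with $0\le\xi_i\le1$, $\xi_i=1$ on $B(x_i,b)$ and $|\nabla\xi_i|\le C/\ep$. Define
$$
\Phi=\frac1\Lambda\sum_i\xi_i\,\frac{\bn_i\cdot\bv}{\langle\bv\rangle}.
$$
Since $\bv$ vanishes near each $x_i$, we have $\Phi\in H^1$, and clearly $|\Phi|\le1/\Lambda$. Moreover,
$$
\bv\cdot(\bv\cdot\nabla)\bn_i=\frac{(\bv\cdot\btau)^2}{r_i},\qquad \Big|(\bv\cdot\nabla)\frac{\bv}{\langle\bv\rangle}\Big|\le|\nabla\bv|.
$$
Consequently,
$$
\Big|\bv\cdot\nabla\Phi-\frac1\Lambda\sum_i\xi_i\frac{(\bv\cdot\btau)^2}{r_i\langle\bv\rangle}\Big|\le\frac C\Lambda\Big(|\nabla\bv|+\frac{|\bv|}\ep\Big).
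$$
In particular $\bv\cdot\nabla\Phi\in L_2$, so (\ref{2.3}) applies. Its right-hand side is at most $C/\Lambda$ by (\ref{2.7}). Hence
\begin{equation}\label{4.4}
\int_\Omega p\,h\,\frac{(\bv\cdot\btau)^2}{\langle\bv\rangle}\,dx\le\frac C{\ep\Lambda}\le C\ep.
\end{equation}

For a fast annulus $A$ let $E_A$ be the set of points of $A$ at which
$$
|(\bv)_A\cdot\btau|\le\delta|(\bv)_A|\qquad\mbox{or}\qquad|\bv-(\bv)_A|\ge\delta^2/2.
$$
On $A\setminus E_A$ we have $|\bv\cdot\btau|\ge\delta|(\bv)_A|/2$ and $|\bv|\le2|(\bv)_A|$. Since $|(\bv)_A|\ge\delta$, it follows that $(\bv\cdot\btau)^2/\langle\bv\rangle\ge\delta^4/C$ there. By (\ref{4.4}), the sets $A\setminus E_A$ contribute at most $C\ep\delta^{-4}=C\ep^{1/2}$ in total.

The first condition defining $E_A$ holds on two sectors of angle at most $C\delta$. For the second we use (\ref{4.3}). Thus $|E_A|\le C|A|\big(\delta+\delta^{-4}\|\nabla\bv\|^2_{L_2(A)}\big)$, and
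$$
\sum_{A\ \mathrm{fast}}\int_{E_A}h^2dx\le\frac C{\Lambda^2}\big(\delta\Lambda^2+\delta^{-4}\big)\le C\delta.
$$
As $\|p\|_2\le C$, the sets $E_A$ contribute at most $C\delta^{1/2}=C\ep^{1/16}$.
\end{proof}

For the slow annuli we localize the energy identity to the region of small velocity.

\begin{lemma}\label{l7}
We have $\displaystyle\int_{\{|\bv|\le2\delta\}}|\bS(\bv)|^2dx\le\frac C{|\ln\ep|}$.
\end{lemma}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=1$ on $[0,2\delta]$, $\chi=0$ on $[\sqrt\delta,\infty)$ and $t|\chi'(t)|\le C/|\ln\ep|$. Such a function is obtained by interpolating in the variable $\ln t$. Put $\Phi=\chi(|\bv|)$. Then
\begin{equation}\label{4.5}
|\bv|\,|\nabla\Phi|\le\frac C{|\ln\ep|}|\nabla\bv|,
\end{equation}
so $\Phi$ is admissible in (\ref{2.3}) and $\Phi\bv\in H^1_0(\Omega_\ep)$. By (\ref{2.3}),
$$
\int_\Omega p\div(\Phi\bv)\,dx=\frac\gamma{\gamma-1}\int_\Omega p\,\bv\cdot\nabla\Phi\,dx.
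$$
Testing the momentum equation with $\Phi\bv$ therefore gives
\begin{align*}
\int_\Omega\Phi\,\bS(\bv):\nabla\bv\,dx={}&\int_\Omega\Big(\frac\gamma{\gamma-1}\,p\,\bv\cdot\nabla\Phi-\bS(\bv):(\bv\otimes\nabla\Phi)\Big)dx\\
&+\int_\Omega\big(\rho\bv\otimes\bv:\nabla(\Phi\bv)+(\rho\bff+\bg)\cdot\Phi\bv\big)dx.
\end{align*}
The first integral on the right is at most $C/|\ln\ep|$, by (\ref{4.5}) and (\ref{2.7}). In the second one only points with $|\bv|\le\sqrt\delta$ contribute, so it is at most $C\sqrt\delta$. It remains to recall that $|\bS(\bv)|^2\le C\,\bS(\bv):\nabla\bv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{l6} it suffices to show that
$$
\Sigma:=\frac1\Lambda\sum_{A\ \mathrm{slow}}\Big|\int_Ap\,\frac{\bn_i}{r_i}\,dx\Big|\to0,
$$
where $i$ is the index of the hole surrounded by $A$.

For a unit vector $\be$, the function $\be\cdot y/|y|^2$ has zero mean on $\{1<|y|<2\}$. It is therefore the divergence of a field $\bpsi^{\be}$ which vanishes at the boundary of this annulus and whose $W^1_4$ norm is at most $C$, see \cite[Section III.3]{Ga}. For a slow annulus $A$ with inner radius $r_A$ put $\bpsi_A(x)=\bpsi^{\be}((x-x_i)/r_A)$. Here $\be$ is the direction of the vector $\int_Ap\,\bn_i/r_i\,dx$, or any unit vector if this integral vanishes. Then $\div\bpsi_A=\be\cdot\bn_i/r_i$ on $A$, and for every measurable $E\subset A$
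$$
|\bpsi_A|\le C,\qquad \|\nabla\bpsi_A\|_{L_1(A)}\le Cr_A,\qquad \|\nabla\bpsi_A\|_{L_2(E)}^2\le C\big(|E|/|A|\big)^{1/2}.
$$
The field $\bpsi=\Lambda^{-1}\sum_{A\ \mathrm{slow}}\bpsi_A$ belongs to $H^1_0(\Omega_\ep)$ and satisfies
$$
\|\bpsi\|_\infty\le C/\Lambda,\qquad \|\nabla\bpsi\|_1\le C\ep,\qquad \|\nabla\bpsi\|_2\le C.
$$
By the momentum equation,
$$
\Sigma=\int_\Omega p\div\bpsi\,dx=\int_\Omega\Big[\big(\bS(\bv)-\rho\bv\otimes\bv\big):\nabla\bpsi-(\rho\bff+\bg)\cdot\bpsi\Big]dx.
$$
The force term tends to zero. So does the convective term, because $q>2$ in (\ref{2.7}) and $\nabla\bpsi\to0$ in $L_{q'}(\Omega)$.

Let $E$ be the set of points of the slow annuli $A$ at which $|\bv-(\bv)_A|\ge\delta$. At the other points of these annuli $|\bv|\le2\delta$. By (\ref{4.3}) and the Cauchy--Schwarz inequality,
$$
\|\nabla\bpsi\|_{L_2(E)}^2\le\frac C{\Lambda^2\delta}\sum_A\|\nabla\bv\|_{L_2(A)}\le\frac C{\Lambda\delta}.
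$$
Together with Lemma \ref{l7} this gives
$$
\Big|\int_\Omega\bS(\bv):\nabla\bpsi\,dx\Big|\le C|\ln\ep|^{-1/2}+C(\Lambda\delta)^{-1/2}\to0.
$$
\end{proof}

\section{Limit passage in two dimensions}

Theorem \ref{t3} allows us to use test functions which are not solenoidal near the holes. We build them from Kelvin's solution of the Lam\'e system. On $D_i$ let
$$
\bK_i=\frac1\Lambda\Big(\ln\frac{r_i}a\ \bI-\kappa\,\bn_i\otimes\bn_i\Big),\qquad \kappa=\frac{\lambda+\mu}{\lambda+3\mu}.
$$
For a constant vector $\be$, direct computation gives
\begin{equation}\label{5.1}
\div(\bK_i\be)=\frac{1-\kappa}\Lambda\,\frac{\be\cdot\bn_i}{r_i},\qquad
\Delta(\bK_i\be)=-\frac{2\kappa}\Lambda\nabla\frac{\be\cdot\bn_i}{r_i}.
\end{equation}
Since $2\mu\kappa=(\lambda+\mu)(1-\kappa)$, we have $\div\bS(\bK_i\be)=\boldsymbol0$. The traction on the circles $r_i=r$ is
$$
\bS(\bK_i\be)\bn_i=\frac1{\Lambda r}\Big[\big(2\mu+\lambda(1-\kappa)\big)(\be\cdot\bn_i)\bn_i+\mu(1-\kappa)(\be\cdot\btau)\btau\Big],
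$$
so that, with $\beta$ from (\ref{1.7}),
\begin{equation}\label{5.2}
\int_{\{r_i=r\}}\bS(\bK_i\be)\bn_i\,ds=\frac\pi\Lambda\big(2\mu+(\lambda+\mu)(1-\kappa)\big)\be=\frac\beta\Lambda\,\be.
\end{equation}

Define the matrix field $\bW_\ep$ to be $\boldsymbol0$ for $r_i\le a$, $\bK_i$ for $2a\le r_i\le b/2$, and $\bI$ outside the balls $B(x_i,b)$. On the first and the last dyadic annulus of $D_i$ we interpolate between these values by radial cut-off functions. On these two annuli $|\bK_i|\le C/\Lambda$ and $|\bK_i-\bI|\le C/\Lambda$, respectively. Thus $\nabla\bW_\ep-\sum_i1_{D_i}\nabla\bK_i$ is supported in them and bounded by $Ch$, and the square of its $L_2$ norm is at most $C\ep^{-2}\Lambda^{-2}\to0$. Moreover, $\bW_\ep$ is uniformly bounded and $\|\bW_\ep-\bI\|_1\le C/\Lambda$.

Let $\bphi\in C_0^\infty(\Omega)$ and $\bphi_i=\bphi(x_i)$. Then $\bW_\ep\bphi\in H^1_0(\Omega_\ep)$. Using (\ref{4.1}) and $|\bphi-\bphi_i|\le C\ep$ on $D_i$, we get
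\begin{equation}\label{5.3}
\nabla(\bW_\ep\bphi)-\nabla\bphi-\sum_i1_{D_i}\nabla(\bK_i\bphi_i)\to0\quad\mbox{in }L_2(\Omega).
\end{equation}
The sum in (\ref{5.3}) is bounded by $Ch$. Hence $\bW_\ep\bphi\to\bphi$ weakly in $H^1_0(\Omega)$ and strongly in $W^1_t(\Omega)$ for $t<2$. We denote
$$
\mathcal E(\bw,\bphi)=\int_\Omega\big(\bS(\bw):\nabla\bphi+\beta\,m\,\bw\cdot\bphi\big)dx.
$$

\begin{lemma}\label{l8}
Let $\bw_\ep\in H^1_0(\Omega_\ep)$ and $\bw_\ep\rightharpoonup\bw$ in $H^1_0(\Omega)$. Then for all $\bphi\in C_0^\infty(\Omega)$
$$
\int_\Omega\bS(\bw_\ep):\nabla(\bW_\ep\bphi)\,dx\to\mathcal E(\bw,\bphi).
$$
\end{lemma}

\begin{proof}
By (\ref{5.3}) we need only find the limit of the sum over $i$ of
\begin{align*}
I_i&=\int_{D_i}\bS(\bK_i\bphi_i):\nabla\bw_\ep\,dx\\
&=\int_{\{r_i=b\}}\bS(\bK_i\bphi_i)\bn_i\cdot\bw_\ep\,ds-\int_{\{r_i=a\}}\bS(\bK_i\bphi_i)\bn_i\cdot\bw_\ep\,ds.
\end{align*}
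We use the trace and Poincar\'e inequalities on $B(x_i,2a)$ and on $B_i$, which are scale invariant, and the fact that $\bw_\ep=\boldsymbol0$ on $T_i$. They show that the mean of $|\bw_\ep|$ over the inner circle and the mean of $|\bw_\ep-(\bw_\ep)_{B_i}|$ over the outer circle are at most $C\|\nabla\bw_\ep\|_{L_2(B_i)}$. By (\ref{5.2}),
$$
\sum_i\Big|I_i-\frac\beta\Lambda\,\bphi_i\cdot(\bw_\ep)_{B_i}\Big|\le\frac C\Lambda\sum_i\|\nabla\bw_\ep\|_{L_2(B_i)}\le\frac C{\ep\Lambda}\to0.
$$
Finally, $\bw_\ep\to\bw$ in $L_2(\Omega)$ and $c_\ep\Lambda\to1$, so (\ref{1.5}) gives
$$
\frac1\Lambda\sum_i\bphi_i\cdot(\bw_\ep)_{B_i}=\frac1{c_\ep\Lambda}\int_\Omega m_\ep\,\bphi\cdot\bw_\ep\,dx+O(\ep)\to\int_\Omega m\,\bphi\cdot\bw\,dx.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We pass to the limit in $\cR_\ep(\bW_\ep\bphi)=0$. The convective and force terms converge because $\bW_\ep\bphi\to\bphi$ in $W^1_{q'}(\Omega)$. The viscous term is treated by Lemma \ref{l8}. For the pressure, (\ref{5.3}) and (\ref{5.1}) yield
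$$
\int_\Omega p_\ep\div(\bW_\ep\bphi)\,dx=\int_\Omega p_\ep\div\bphi\,dx+\frac{1-\kappa}\Lambda\sum_i\bphi_i\cdot\int_{D_i}p_\ep\frac{\bn_i}{r_i}\,dx+o(1),
$$
and the sum disappears by Theorem \ref{t3}. Comparing the result with Lemma \ref{l5}, we conclude that $\bB=\beta m\bv$.

It remains to prove that $\rho_\ep\to\rho$ in $L_{2\gamma}(\Omega)$. We use (\ref{3.2}), and Lemma \ref{l8} with $\bw_\ep=\bv_\ep$ and with $\bw_\ep=\bW_\ep\bphi$. This gives
$$
\int_\Omega\bS(\bv_\ep-\bW_\ep\bphi):\nabla(\bv_\ep-\bW_\ep\bphi)\,dx\to\mathcal E(\bv-\bphi,\bv-\bphi).
$$
Letting $\bphi\to\bv$ in $H^1_0(\Omega)$ we deduce that, for every sequence $\bw_\ep$ as in Lemma \ref{l8},
\begin{equation}\label{5.4}
\int_\Omega\bS(\bv_\ep):\nabla\bw_\ep\,dx\to\mathcal E(\bv,\bw).
\end{equation}

Put $p=\rho^\gamma$, and let $\bw_\ep$ be given by Lemma \ref{l2} for $\phi=p_\ep-p-(p_\ep-p)_{\Omega_\ep}$. The mean value here tends to zero. For a subsequence $\bw_\ep\rightharpoonup\bw$, and $\div\bw=0$. By Lemma \ref{l5} and (\ref{2.7}), $\rho_\ep\bv_\ep\otimes\bv_\ep$ converges strongly in $L_2(\Omega)$. Hence $\cR_\ep(\bw_\ep)=0$, (\ref{5.4}) and the limit equation give
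$$
\int_\Omega p_\ep\div\bw_\ep\,dx\to\int_\Omega p\div\bw\,dx=0.
$$
Also $\int_\Omega p\div\bw_\ep\,dx\to0$. Subtracting, we get $\|p_\ep-p\|_{L_2(\Omega_\ep)}\to0$. Since $|\Omega\setminus\Omega_\ep|\to0$, the theorem is proved.
\end{proof}

\section{The three dimensional case}

For $N=3$ the drag is produced at distances comparable to the size of the hole, and the argument of Section 4 does not apply. We use instead the fact that the pressure of the gas is non-negative, whereas the Stokes pressure changes sign.

We recall some facts about the exterior domain $O=\R^3\setminus T$, see \cite[Section III.3 and Chapter V]{Ga}. Let $X$ be the space of fields $\bw\in L_6(\R^3)$ with $\nabla\bw\in L_2(\R^3)$, normed by $\|\nabla\bw\|_{L_2}$, and let $X_0$ be the subspace of fields vanishing on $T$. The divergence, as a map from $X_0$ to $L_2(O)$, has a bounded linear right inverse. For $\be\in\R^3$ the Stokes problem has a unique solution $(\bU_{\be},Q_{\be})$, linear in $\be$, such that $\bU_{\be}-\be\in X$, $\bU_{\be}=\boldsymbol0$ on $T$, $\div\bU_{\be}=0$, $Q_{\be}\in L_2(O)$ and
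\begin{equation}\label{6.1}
\int_O\bS(\bU_{\be}):\nabla\bw\,dx=\int_OQ_{\be}\div\bw\,dx\qquad\forall\bw\in X_0.
\end{equation}
The matrix $\bM$ is symmetric and positive definite, $\bM\be\cdot\be=\int_O\bS(\bU_{\be}):\nabla\bU_{\be}\,dx$, and
\begin{equation}\label{6.2}
Q_{\be}(x)=-\frac{\bM\be\cdot x}{4\pi|x|^3}+O(|x|^{-3})\qquad\mbox{as }|x|\to\infty.
\end{equation}
Below, $\phi^-=\max\{-\phi,0\}$.

\begin{lemma}\label{l9}
There is $\vartheta<1$ with the following property. For every $\sigma>0$ there are $R>0$ and fields $\bz^{\be}\in H^1_0(B(0,R))$, $\be\in\R^3$, such that $\bz^{\be}=-\be$ on $T$ and
$$
\int_{\R^3}\bS(\bz^{\be}):\nabla\bz^{\be}dx\le\vartheta\,\bM\be\cdot\be,\qquad \|(\div\bz^{\be})^-\|_{L_2(\R^3)}\le\sigma|\be|.
$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that $|\be|=1$. By (\ref{6.2}) we have $Q_{\be}^-\not\equiv0$, so by continuity $\|Q^-_{\be}\|_{L_2(O)}$ has a positive lower bound on the unit sphere. Let $\bw_{\be}\in X_0$ be the image of $Q_{\be}^-$ under the right inverse of the divergence, and put $\tilde\bz^{\be}=\bU_{\be}-\be+t\bw_{\be}$ with $t>0$. Then $\div\tilde\bz^{\be}\ge0$, and by (\ref{6.1})
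$$
\int_{\R^3}\bS(\tilde\bz^{\be}):\nabla\tilde\bz^{\be}dx\le\bM\be\cdot\be-(2t-Ct^2)\|Q_{\be}^-\|_{L_2(O)}^2.
$$
For a small fixed $t$ the right-hand side is at most $\vartheta_0\bM\be\cdot\be$ with $\vartheta_0<1$.

The fields $\tilde\bz^{\be}$, $|\be|=1$, form a compact subset of $X$. By Hardy's inequality, $\zeta(2|x|/R-1)\tilde\bz^{\be}\to\tilde\bz^{\be}$ in $X$ as $R\to\infty$, uniformly on this set. These truncated fields have the required properties for large $R$, with $\vartheta=(1+\vartheta_0)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
In view of Lemma \ref{l5}, only (\ref{1.8}) has to be proved. Fix $\bphi\in C_0^\infty(\Omega)$ and $\sigma>0$. With $\bphi_i=\bphi(x_i)$ and $\eta_i=\zeta(r_i/a-1)$ put
$$
\bz_\ep=\sum_i\Big[\bz^{\bphi_i}\Big(\frac{x-x_i}a\Big)+\eta_i\,(\bphi_i-\bphi)\Big].
$$
Then $\bphi+\bz_\ep\in H^1_0(\Omega_\ep)$, and the measure of the support of $\bz_\ep$ tends to zero. The second terms in the brackets have uniformly bounded gradients, so their sum tends to zero in $H^1(\Omega)$. By scaling, Lemma \ref{l9} and (\ref{1.5}),
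\begin{gather*}
\limsup_{\ep\to0}\int_\Omega\bS(\bz_\ep):\nabla\bz_\ep\,dx\le\vartheta\int_\Omega m\,\bM\bphi\cdot\bphi\,dx,\\
\limsup_{\ep\to0}\|(\div\bz_\ep)^-\|_2\le C(\bphi)\sigma.
\end{gather*}
In particular, $\bz_\ep\to\boldsymbol0$ weakly in $H^1_0(\Omega)$ and strongly in $W^1_{q'}(\Omega)$. Since $\cR_\ep(\bphi)=-\cR_\ep(\bz_\ep)$,
$$
\int_\Omega\bB\cdot\bphi\,dx=\lim_{\ep\to0}\int_\Omega\big(\bS(\bv_\ep-\bv):\nabla\bz_\ep-p_\ep\div\bz_\ep\big)dx.
$$
As $p_\ep\ge0$, we have $-p_\ep\div\bz_\ep\le p_\ep(\div\bz_\ep)^-$. We apply the Cauchy--Schwarz inequality, (\ref{2.7}) and (\ref{3.1}), and then let $\sigma\to0$. This gives
\begin{equation}\label{6.3}
\int_\Omega\bB\cdot\bphi\,dx\le\Big(\int_\Omega\bB\cdot\bv\,dx\Big)^{1/2}\Big(\vartheta\int_\Omega m\,\bM\bphi\cdot\bphi\,dx\Big)^{1/2}.
\end{equation}
Letting $\bphi\to\bv$ in $L_2(\Omega)$ we obtain the upper bound in (\ref{1.8}).

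For the lower bound we apply (\ref{2.5}) to $\bv_\ep-\bphi$. Since $\bv_\ep=\boldsymbol0$ on $T_i$, the difference of the two means is $-(\bv_\ep)_{B_i}+O(\ep)$. Thus
$$
\sum_ic_\ep|(\bv_\ep)_{B_i}|^2\le C\|\nabla(\bv_\ep-\bphi)\|_2^2+o(1),
$$
where $C$ depends only on $T$. By the Poincar\'e inequality on $B_i$, the left-hand side equals $\int_\Omega m_\ep|\bv_\ep|^2dx+O(\ep^2)$, so it tends to $\int_\Omega m|\bv|^2dx$. By (\ref{3.1}), the upper limit of the right-hand side is at most $C\mu^{-1}\int_\Omega\bB\cdot\bv\,dx+C\|\nabla(\bv-\bphi)\|_2^2$. We let $\bphi\to\bv$ in $H^1_0(\Omega)$, and the proof is complete.
\end{proof}

Finally, we note that the case $m\bv\not\equiv\boldsymbol0$ does occur. Suppose that $m>0$ a.e., that $\bff=\boldsymbol0$, and that $\bg$ is not a gradient. If $\bv$ vanished, then $\bB=\boldsymbol0$ by (\ref{1.7}) or (\ref{6.3}), and (\ref{1.6}) would give $\bg=\nabla p(\rho)$, a contradiction. For such data, in either dimension, no limit of solutions to (\ref{1.1})--(\ref{1.4}) satisfies (\ref{1.6}) with the incompressible Brinkman term.

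\end{document}
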